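# Arbitrarily many static and circular orbits close to charged black holes with layered scalar clouds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chivers, Hartmann, Horton and Brihaye found numerically that charged black holes with scalar hair can have up to four circular orbits at a given angular momentum, as well as a pair of static orbits. We prove that in the same model neither number is bounded. For every $n$ and suitable small couplings, we construct electric and dyonic black holes whose nodeless scalar cloud has $n$ layers. For large $n$ they can be chosen to have at least $\sqrt n/2$ stable and as many unstable static spheres for neutral particles. The same holds for circular geodesics with any prescribed rescaled angular momentum, and for light rings. We also show that the collision energy of neutral particles released from rest at infinity has no uniform bound on this family, even with the horizon far from extremal.

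## 1. Introduction

No-hair theorems exclude scalar fields on static black holes in many models [2]. A charged, self-interacting scalar field evades them, as was found numerically for electric [3] and dyonic [4] black holes. For a bounded exponential potential, the solutions can have a false-vacuum interior that ends at a wall [5], and the scalar field can oscillate in space [6].

Test particle motion around these black holes was studied by Chivers, Hartmann, Horton and Brihaye [1], who later treated boson stars as well [7]. In four numerical families they found up to two stable and two unstable circular orbits at fixed angular momentum $L$. For neutral particles they also found one stable and one unstable orbit with $L=0$, on which the particle stays at rest.

Such static orbits were discussed for rotating space-times in [8]. In spherical symmetry they fill static spheres, which around a black hole come in stable–unstable pairs [9]. Song related them to violations of the strong energy condition and noted that his argument does not exclude several pairs [10]. One pair, together with three light rings, occurs in the hairy Schwarzschild metrics of [11]. Other black holes with three light rings are given in [12], and nested shells of massless Vlasov matter give arbitrarily many [13]. These shells have non-negative pressure, so they have no static spheres. We know of no earlier proof that the number of static spheres is unbounded in an Einstein–Maxwell–scalar model with a fixed potential.

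Particle collisions were also considered in [1]. The near-horizon expression for the center-of-mass energy diverges at a tuned particle charge, as in the charged version of the Bañados–Silk–West effect [14]. A different source of large energies is a head-on collision in a slightly overcharged Reissner–Nordström (RN) geometry [15].

Here we show, for the fully backreacted equations of [1], that (a) the number of circular orbits at fixed $L$ is unbounded, including at $L=0$, and (b) the mechanism of [15] operates outside a regular, non-extremal horizon. The main result is Theorem 2. No numerical input is used. The longer proofs are in two appendices.

## 2. The model and its rescaled equations

In the units of [1], the action is

$$
S=\int d^4x\sqrt{-g}\left[\frac{\mathcal R}{4\alpha}-|D\Phi|^2-\left(1-e^{-|\Phi|^2}\right)-\frac14F_{\mu\nu}F^{\mu\nu}\right],
$$

with gauge coupling $g$. The field $\Phi$ is a singlet in the electric case $k=0$. It is a doublet in the dyonic case $k=1$, where the magnetic charge is $k/(2g)$. We write $|\Phi|=\phi(r)$, denote the electric potential by $V(r)$, and use the metric

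$$
-a^2dt^2+\frac{dr^2}{N}+r^2d\Omega^2,\qquad a=\sigma\sqrt N,\qquad N=1-\frac{2\mu}{r}.
$$

The field equations are [1,5]

$$
\begin{aligned}
\mu_r&=\alpha\left[r^2N\phi_r^2+\frac{r^2g^2V^2\phi^2}{\sigma^2N}+\frac k2\phi^2+\frac{r^2V_r^2}{2\sigma^2}+\frac{k^2}{8g^2r^2}+r^2\left(1-e^{-\phi^2}\right)\right],\\
\frac{\sigma_r}{\sigma}&=2\alpha r\left[\phi_r^2+\frac{g^2V^2\phi^2}{\sigma^2N^2}\right],\qquad
\left(\frac{r^2V_r}{\sigma}\right)_r=\frac{2r^2g^2V\phi^2}{\sigma N},\\
(\sigma r^2N\phi_r)_r&=-\frac{r^2g^2V^2\phi}{\sigma N}+\frac k2\sigma\phi+r^2\sigma\phi e^{-\phi^2}.
\end{aligned}\tag{1}
$$

By a *black hole* we mean a smooth solution on $[r_h,\infty)$ such that:

- $N(r_h)=V(r_h)=0$ and $N_r(r_h)>0$;
- $\sigma>0$ everywhere, and $N>0$ for $r>r_h$;
- at infinity $\phi\to0$ and $\sigma\to1$, while $\mu$, $V$ and $r^2V_r$ have finite limits $M$, $V_\infty$ and $Q$.

Its surface gravity is $\kappa=\sigma N_r/2$, evaluated at $r_h$.

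We introduce

$$
\varepsilon=\sqrt g,\quad \delta=\sqrt{\alpha/g},\quad x=\sqrt\alpha\,r,\quad m=\sqrt\alpha\,\mu,\quad \psi=\varepsilon\phi,\quad v=\frac{\varepsilon V}{a},\quad \mathcal E=\frac{V_r}{\sigma},
$$

and a rescaled proper distance $s$ defined by $dx=\delta\sqrt N\,ds$. A prime denotes $d/dx$ and a dot denotes $d/ds$. With $h=\delta\sqrt N/x$ and $\chi=xa'/a$, the matter equations become

$$
\ddot\psi+(2+\chi)h\dot\psi=\Lambda\psi,\qquad \dot v+\chi hv=\mathcal E,\qquad \dot{\mathcal E}+2h\mathcal E=2\psi^2v,\tag{2}
$$

where

$$
\Lambda=\varepsilon^{-2}e^{-\psi^2/\varepsilon^2}-v^2+\frac{k\delta^2}{2x^2}.
$$

The contributions to the energy density are

$$
T=\dot\psi^2,\quad W=v^2\psi^2,\quad A=\frac{k\delta^2\psi^2}{2x^2},\quad U=1-e^{-\psi^2/\varepsilon^2},\quad Y=\frac{\mathcal E^2}{2}+\frac{k^2\delta^4}{8x^4}.
$$

The density and the radial and tangential pressures are

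$$
\rho=T+W+A+U+Y,\qquad p=T+W-A-U-Y,\qquad p_\perp=-T+W-U+Y.
$$

In particular, the dominant energy condition holds. The Einstein equations and the conservation law give

$$
m'=x^2\rho,\qquad \frac{\sigma'}{\sigma}=\frac{2x(T+W)}N,\qquad N\chi=\frac mx+x^2p,\tag{3}
$$

$$
xp'=-(\rho+p)\chi+2(p_\perp-p).\tag{4}
$$

## 3. Motion of test particles

A neutral particle with specific energy $E$ and specific angular momentum $L=\ell/\sqrt\alpha$ obeys

$$
\sigma^2\left(\frac{dr}{d\tau}\right)^2=E^2-\mathcal V_\ell,\qquad \mathcal V_\ell=a^2\left(1+\frac{\ell^2}{x^2}\right).
$$

We include light rays as the case $\ell=\infty$, with $\mathcal V_\infty=a^2/x^2$. Circular orbits are the critical points of $\mathcal V_\ell$, that is, the zeros of

$$
D=\frac{x\mathcal V_\ell'}{2\mathcal V_\ell}=\chi-\chi_\ell,\qquad \chi_\ell=\frac{\ell^2}{x^2+\ell^2},\qquad \chi_\infty=1.
$$

An orbit is stable if $D'>0$ and unstable if $D'<0$, in agreement with the criterion of [1]. Static spheres correspond to $\ell=0$.

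Differentiating the last equation of (3) and using (4) gives the exact identity

$$
NxD'=x^2\left[\rho+2p_\perp+\chi(\rho-p)\right]-\frac mx(1+2\chi)+2N\chi_\ell(1-\chi_\ell).\tag{5}
$$

## 4. The thin-wall limit

We work in the regime $g^2\ll\alpha\ll g$. Unless stated otherwise, limits and $o(1)$ refer to

$$
\delta\to0,\qquad \varepsilon/\delta\to0,\tag{6}
$$

with no relation between the two rates. "Small couplings" means that both $\alpha/g$ and $g^2/\alpha$ are sufficiently small.

### 4.1 The limiting space-time

For $m_0,X>0$, let $N_0$ be equal to

$$
N_-=1-\frac{2m_0}{x}-\frac{2x^2}{3}\quad(x\le X),\qquad
N_+=1-\frac{2(m_0+4X^3/3)}{x}+\frac{2X^4}{x^2}\quad(x\ge X).
$$

This is a Schwarzschild–de Sitter region joined to an RN region, with a continuous first derivative at $X$. For $m_0=0$ it is the junction studied by Lemos and Zanchin [16].

We call $(m_0,X)$ *admissible* if $N_+>0$ on $[X,\infty)$. The concave function $xN_-$ then has exactly one zero $x_h$ in $(0,X)$, and this zero is simple.

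### 4.2 The profile of the wall

As in gauged Q-balls [17], the charge is pushed to the surface of the cloud. Where $\psi\gg\varepsilon$, the system (2) formally reduces there to

$$
f_{zz}=-u^2f,\qquad u_{zz}=2f^2u,\tag{7}
$$

with $\psi=bf(z)$, $v=bu(z)$, $z=bs$ and an arbitrary amplitude $b>0$.

The equilibrium $(f,f_z,u,u_z)=(1,0,0,0)$ has eigenvalues $0,0,\pm\sqrt2$. By the strong unstable manifold theorem, there is exactly one solution with $u>0$, up to translation, that approaches it exponentially as $z\to-\infty$. We fix this solution by $u\sim e^{\sqrt2z}$. The first integral of (7) gives

$$
P:=\tfrac12u_z^2=f_z^2+u^2f^2.\tag{8}
$$

**Lemma.**

(i) *The solution exists for all $z$, and $P$ increases strictly from $0$ to $\infty$. The zeros of $f$ are simple and form a sequence $z_1<z_2<\dots\to\infty$. We write $P_j=P(z_j)$.*

(ii) *Fix $\chi_*\in[0,1]$ and $\gamma\in(0,1)$. Define $z_*$ by $P(z_*)=\gamma P_n$, and put*

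$$
G_n(z)=(2+\chi_*)\int_{z_*}^z(P-\gamma P_n)\,dz-ff_z.
$$

*For large $n$ there are numbers $\lambda_n$ and integers $\nu_n$ such that $G_n-\lambda_n$ has at least $\nu_n$ zeros of positive slope and $\nu_n$ zeros of negative slope in $(z_1,z_{n-1})$. None of them is a zero of $f$, and*

$$
\lim_{n\to\infty}\frac{\nu_n^2}{n}=\frac{12\,\gamma^{3/2}}{\pi(2+\chi_*)}.\tag{9}
$$

The proof is in Appendix A.

Near $\psi=0$ the scalar potential cannot be neglected. It acts as a narrow barrier of height $1$, on which the field arrives at $z_j$ with $\dot\psi^2\approx b^4P_j$. The field is reflected when $b^4P_j<1$. For

$$
b_n=P_n^{-1/4}
$$

we therefore expect $n-1$ reflections, after which the field comes to rest at $\psi=0$. This is what we call a cloud with $n$ layers. The next section makes the picture rigorous.

## 5. Black holes with layered scalar hair

**Theorem 1.** *Fix $k\in\{0,1\}$, $n\ge1$ and an admissible pair $(m_*,X)$. There are a number $z_0<z_1$ and a rectangle $\Pi=[m_-,m_+]\times[b_-,b_+]$, with $(m_*,b_n)$ in its interior, for which the following holds at small couplings.*

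*There is a family of solutions of (1) with a regular horizon at $x_h(m_0)$. The solutions and the origin of $s$ depend continuously on $(m_0,b)\in\Pi$, and they have these properties.*

(a) *For each fixed $\bar z<z_n$, uniformly on $\Pi$ and for $z_0\le z=bs\le\bar z$,*

$$
x=X+o(1),\qquad m=m_0+X^3/3+o(1),
$$

$$
(\psi,v,\mathcal E)=(b|f|,\,bu,\,b^2u_z)+o(1),\qquad \dot\psi=O(1).
$$

*On compact sets avoiding the zeros of $f$, also $T=b^4f_z^2+o(1)$ and $U=1+o(1)$.*

(b) *On a subset $\Pi_0\subset\Pi$ the solutions are, after a constant rescaling of time, black holes with $\phi>0$. Uniformly on $\Pi_0$ and for $x\ge x_h$,*

$$
b\to b_n,\quad \sigma\to1,\quad x(N-N_0)\to0,\quad \alpha Q\to\sqrt2X^2,\quad 2\kappa r_h=1-2x_h^2+o(1).
$$

(c) *Every continuous function $F$ on $\Pi$ that is negative for $m_0=m_-$ and positive for $m_0=m_+$ vanishes at some point of $\Pi_0$.*

The proof is in Appendix B. Taking $F=m_0-m_*$ shows that every admissible geometry is a limit of black holes with $n$ layers. A different choice of $F$ produces the orbits.

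### 5.1 Circular orbits

For $\ell\in[0,\infty]$ define

$$
\chi_*=\frac{4\ell^2}{1+4\ell^2}\in[0,1],\qquad \gamma=\frac{1+\chi_*+4\chi_*^2}{(1+2\chi_*)(2+\chi_*)}.\tag{10}
$$

We have $2/5<\gamma<1$, because $1-5\chi_*+16\chi_*^2>0$ and $1+4\chi_*-2\chi_*^2>0$. The limit in (9) therefore exceeds $4(2/5)^{3/2}/\pi>1/4$.

**Theorem 2.** *Let $k\in\{0,1\}$ and $\ell\in[0,\infty]$. For every sufficiently large $n$ there is $\eta_n>0$ with the following property. Whenever*

$$
\alpha/g<\eta_n\qquad\text{and}\qquad g^2/\alpha<\eta_n,
$$

*the equations (1) have a black hole solution with $\phi>0$ that possesses at least $\nu_n$ stable and $\nu_n$ unstable circular geodesics, at distinct radii, all with $L=\ell/\sqrt\alpha$. The integers $\nu_n$ satisfy (9) with the values (10), and $\nu_n\ge\sqrt n/2$.*

*For $\ell=0$ these orbits are static spheres, and $\nu_n^2/n\to3/(\sqrt2\,\pi)$. For $\ell=\infty$ they are light rings.*

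*Proof.* We choose

$$
X=\frac12,\qquad m_*=\frac{1+5\chi_*}{12(1+2\chi_*)}.
$$

For $m_0=m_*$ this gives

$$
N_+(X)=N_*:=\frac1{2(1+2\chi_*)}.
$$

Since $m_*\ge1/12$, the function $N_+=1-2(m_*+1/6)/x+1/(8x^2)$ increases for $x\ge X$. The pair is therefore admissible. We take $G_n$ and $\lambda_n$ from the Lemma, keep $n$ fixed, and apply Theorem 1.

By (a) and (8), away from the zeros of $f$ we have, up to $o(1)$,

$$
\rho=2b^4P+1,\qquad p=-1,\qquad p_\perp=2b^4u^2f^2-1.\tag{11}
$$

At $z=z_0$, equation (3) thus gives

$$
D=\frac{1}{4(5/6-4m_0)}-\frac12-\chi_*+o(1).
$$

The leading term increases strictly with $m_0$ and vanishes at $m_*$. Put $\Gamma=b_n^3/\sqrt{N_*}$ and

$$
F(m_0,b)=D\big|_{z=z_0}-\delta\,\Gamma\,\big(G_n(z_0)-\lambda_n\big).
$$

At small couplings $F$ satisfies the hypothesis of (c). We select a black hole in $\Pi_0$ with $F=0$. For it $D|_{z_0}=O(\delta)$, so $m_0\to m_*$. Also $b\to b_n$ by (b).

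We now insert (11) into (5), together with $x\to1/2$, $N\to N_*$ and $\chi,\chi_\ell\to\chi_*$. Since $(m/x)(1+2\chi)\to\chi_*+1/4$, we obtain

$$
N_*D'\;\longrightarrow\;\frac{2u^2f^2+(1+\chi_*)P}{P_n}-\frac{1+\chi_*+4\chi_*^2}{1+2\chi_*}.
$$

Equations (7) and (8) give $2u^2f^2=P-(ff_z)_z$. By (10), the right-hand side is therefore $P_n^{-1}\,dG_n/dz$. Using $dx/dz=\delta\sqrt N/b$, we find

$$
\frac1\delta\frac{dD}{dz}\;\longrightarrow\;\Gamma\,\frac{dG_n}{dz}
$$

locally uniformly on $[z_0,z_{n-1}]$ away from the zeros of $f$.

By (a) and (5), the left-hand side is bounded on the whole interval. Bounded convergence and $F=0$ then give

$$
D/\delta\;\longrightarrow\;\Gamma\,(G_n-\lambda_n)\tag{12}
$$

uniformly on $[z_0,z_{n-1}]$. The convergence is in $C^1$ near each of the $2\nu_n$ simple zeros supplied by the Lemma. At small couplings, each of these zeros gives a simple zero of $D$ with the same sign of the slope. ∎

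The radii of these orbits satisfy $r/M\to2(1+2\chi_*)/(1+3\chi_*)$. The static spheres thus cluster at $r=2M$ and the light rings at $r=3M/2$.

For a particle of specific charge $q$, equatorial circular orbits are critical points of $\sqrt{\mathcal V_\ell}-qV$. The critical points found above are non-degenerate. For finite $\ell$, they therefore persist in the same space-time for nearby $L$ and small $|q|$.

### 5.2 Particle collisions

A charged particle released from rest at infinity has $E=1-qV_\infty$. The divergence in [1] occurs at $q=1/V_\infty$, where $E=0$ and

$$
\sigma^2(dr/d\tau)^2=q^2V^2-\mathcal V_\ell.
$$

At a non-degenerate horizon $V^2$ vanishes quadratically and $\mathcal V_\ell$ only linearly. The right-hand side is negative just outside the horizon, so this particle cannot approach it. The same obstruction is known for RN [14]. Large energies can nevertheless be reached by the head-on mechanism of [15].

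**Theorem 3.** *Let $k\in\{0,1\}$, $n\ge1$ and $B>0$. At small couplings there is a black hole with $n$ layers and $2\kappa r_h>9/10$, outside which two neutral particles of mass $m_p$, released from rest at infinity, can collide with $E_{\rm C.M.}>Bm_p$.*

For comparison, $2\kappa r_h$ equals $1$ for the Schwarzschild solution and $0$ at extremality.

*Proof.* Take $X=1$ and $m_0=\sqrt2\beta-4/3$, where $19/20\le\beta<1$ and $2/(1-\beta)>B^2$. With $\xi=\sqrt2/x$ we have $N_+=1-2\beta\xi+\xi^2>0$. Theorem 1 therefore provides a black hole with this limiting geometry. Since $N_-(1/5)>0$, we have $x_h<1/5$, and hence $2\kappa r_h>9/10$ at small couplings.

Let $\ell^2=8$. For $0<\xi\le1$, the identity $(1-\xi)(1+4\xi^2)=1-\xi(1-2\xi)^2$ gives

$$
N_+(1+4\xi^2)\le1-\xi+10(1-\beta)\xi\le1-\xi/2.
$$

The function $\sigma$ increases to $1$, and $N=N_++o(1)\xi$. Hence $\mathcal V_\ell<1$ for all $x\ge\sqrt2$. At $x=1$, on the other hand, $\mathcal V_\ell\ge9(\sqrt2-1)^2-o(1)>1$.

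Both inequalities survive a small decrease of $\ell$. By Sard's theorem we may thus assume that $\ell^2$ is a regular value of $x^2(a^{-2}-1)$ on $[1,\sqrt2]$. A particle with $E=1$ then falls from infinity, reaches a simple turning point in $(1,\sqrt2)$, and moves out again.

At $x=\sqrt2$ let it meet an ingoing particle with $E=1$ and opposite angular momentum. Their spatial momenta cancel, so

$$
\frac{E_{\rm C.M.}^2}{m_p^2}=\frac4{a^2}\;\longrightarrow\;\frac2{1-\beta}>B^2.\qquad∎
$$

## 6. Conclusions

The four circular orbits and the single pair of static spheres found in [1] are properties of the families computed there. In the model as a whole, there is no bound on the number of static spheres, of light rings, or of circular geodesics at fixed angular momentum. This holds for electric and dyonic black holes, with a nodeless scalar field obeying the dominant energy condition.

The orbits arise because the mean slope of $D$ changes sign inside the wall. Near that point the oscillation caused by the layers dominates over a range of order $\sqrt n$ layers.

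The results have several limitations. The thresholds $\eta_n$ are not explicit, and we do not claim that the number of orbits or the collision energy is unbounded at one fixed pair $(\alpha,g)$. The wells in Theorem 2 are shallow: by (12), their relative depth is of order $\alpha/g$ at fixed $n$. Finally, stability refers to test particle orbits, and the dynamical stability of the clouds is not addressed.

## Appendix A. Proof of the Lemma

**Part (i).** The function $u$ is positive, increasing and convex. By (8),

$$
(u_z/u)_z=-2f_z^2/u^2\le0.
$$

So $u$ grows at most exponentially, and the solution is global. Moreover $u\to\infty$, and $\zeta=u_z/u^2$ decreases to $0$. The zeros of $f$ are simple, so $P_z=2uu_zf^2$ shows that $P$ increases strictly.

Write $uf=\sqrt P\cos\vartheta$ and $f_z=-\sqrt P\sin\vartheta$, with $\vartheta(-\infty)=0$, and put $J=P/u$. Differentiation gives

$$
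\vartheta_z=u\left(1-\tfrac12\zeta\sin2\vartheta\right),\quad (1/\zeta)_z=u(2-\cos^2\vartheta),\quad (\ln J)_z=u\zeta\cos2\vartheta.
$$

Thus $\vartheta\to\infty$, and $\vartheta$ crosses odd multiples of $\pi/2$ only upwards. It follows that $\vartheta(z_j)=(j-\frac12)\pi$.

For large $z$ we use $\vartheta$ as the variable:

$$
\frac{d(1/\zeta)}{d\vartheta}=2-\cos^2\vartheta+O(\zeta),\quad
\frac{d\ln u}{d\vartheta}=\zeta+O(\zeta^2),\quad
\frac{d\ln J}{d\vartheta}=\zeta\cos2\vartheta+O(\zeta^2).
$$

The first equation gives $\zeta\sim2/(3\vartheta)$. Since $\zeta$ is monotone, integration by parts in the third gives $J=J_\infty(1+O(1/\vartheta))$ with $J_\infty>0$. As $P=Ju$, we obtain, for $\vartheta_2\ge\vartheta_1\to\infty$,

$$
\ln\frac{P(\vartheta_2)}{P(\vartheta_1)}=\left(\frac23+o(1)\right)\ln\frac{\vartheta_2}{\vartheta_1}+O(1/\vartheta_1).\tag{A1}
$$

In particular $P\to\infty$.

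**Part (ii).** Here limits refer to $n\to\infty$. By (A1), $\vartheta_*=\vartheta(z_*)\sim\gamma^{3/2}\pi n$. Any window $|\vartheta-\vartheta_*|\le C\sqrt{\vartheta_*}$ with fixed $C$ therefore lies between $z_1$ and $z_{n-1}$ for large $n$. In such a window,

$$
1-\frac{\gamma P_n}{P}=\frac{2(\vartheta-\vartheta_*)}{3\vartheta_*}+o(\vartheta_*^{-1/2}),\qquad P\,dz=J_\infty(1+o(1))\,d\vartheta.
$$

Since $ff_z=-\frac12J\sin2\vartheta$, we have uniformly in the window

$$
\frac{2G_n}{J_\infty}=\frac{2(2+\chi_*)}{3\vartheta_*}(\vartheta-\vartheta_*)^2+\sin2\vartheta+o(1).\tag{A2}
$$

Fix a small $\eta>0$. By Sard's theorem we can choose a regular value $\lambda_n$ of $G_n$, different from every $G_n(z_j)$, with $1-2\eta<2\lambda_n/J_\infty<1-\eta$. Define $\Delta>0$ by

$$
2(2+\chi_*)\Delta^2=3\vartheta_*(2-3\eta).
$$

For $|\vartheta-\vartheta_*|\le\Delta$, (A2) shows that $G_n>\lambda_n$ where $\sin2\vartheta=1$, and $G_n<\lambda_n$ where $\sin2\vartheta=-1$. These points alternate with spacing $\pi/2$. There are thus at least $2\Delta/\pi-2$ simple zeros with each sign of the slope. Letting $\eta\to0$ sufficiently slowly with $n$ gives (9). ∎

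## Appendix B. Proof of Theorem 1

We shoot from the horizon and finish with an overshoot–undershoot argument of the type used by Coleman [18].

Put $\Theta=b^4P_n$. Choose $b_\pm$ so that $\Theta=1\pm\eta$ there, with $0<\eta\le1/2$. We take $\Pi$ so small that $m_->0$, that $b_+^4P_j<1$ for $j<n$, and that

$$
N_\Theta:=1-\frac{2(m_0+X^3/3+\Theta X^3)}{x}+\frac{2\Theta X^4}{x^2}\ge N_{\min}>0\qquad(x\ge X).
$$

This is possible because $N_\Theta=N_+$ at $\Theta=1$. Fix $X_1>X$ such that $N_->0$ on $(x_h,X_1]$ throughout $\Pi$.

Positive constants $c,C$ are independent of the couplings and uniform on $\Pi$. By (6) we may assume $\varepsilon\le\delta$. In compactness arguments we take arbitrary sequences satisfying (6) along which $(m_0,b)$ converges, so the resulting limits are uniform on $\Pi$.

### B.1 Data on the horizon

In the variable $x$, the equations (2) read

$$
(\sigma x^2N\psi')'=\frac{\sigma x^2}{\delta^2}\Lambda\psi,\qquad (av)'=\frac{\sigma\mathcal E}{\delta},\qquad (x^2\mathcal E)'=\frac{2x^2\psi^2v}{\delta\sqrt N}.\tag{B1}
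$$

From (3) we also have $(\sigma xN)'=\sigma[1-2x^2(A+U+Y)]$.

Let $\psi_0$ be the solution of $(x^2N_-\psi_0')'=k\psi_0/2$ that is regular at $x_h$ and has $\psi_0(X)=b$. It is positive and non-decreasing. At $x_h$ we prescribe

$$
N=V=0,\quad \sigma=1,\quad \psi=\psi_0(x_h),\quad \mathcal E=\exp\left(-\frac{\sqrt2}{\delta}\int_{x_h}^X\frac{\psi_0\,dx}{\sqrt{N_-}}\right).\tag{B2}
$$

For local existence we use Proposition 1 of [19]. It states that a system

$$
\frac{d\mathbf q}{dt}=H_1(t,\mathbf q,\mathbf w),\qquad t\frac{d\mathbf w}{dt}=-\mathbf w+tH_2(t,\mathbf q,\mathbf w)
$$

with analytic $H_1,H_2$ has local solutions with $\mathbf w(0)=0$ that are analytic in $t$ and in $\mathbf q(0)$.

Take $t=x-x_h$, $\mathbf q=(x_h,\sigma,\psi,\mathcal E)$ and $\boldsymbol\omega=t^{-1}(\sigma xN,\ av,\ \sigma x^2N\psi')$. Then $\psi'=\omega_3/(x\omega_1)$ and $v/\sqrt N=x\omega_2/\omega_1$. For $\omega_1>0$, the derivative $\mathbf q'$ is therefore analytic in $(t,\mathbf q,\boldsymbol\omega)$, and

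$$
t\boldsymbol\omega'=-\boldsymbol\omega+H_0(\mathbf q)+t\cdot(\text{analytic}).
$$

Setting $\mathbf w=\boldsymbol\omega-H_0(\mathbf q)$ gives the required form. At the horizon $\omega_1=1-2x_h^2+o(1)>0$. We obtain solutions with a non-degenerate horizon that depend continuously on $(m_0,b)$.

By (B1), $av$ and $x^2\mathcal E$ are positive and increasing outside the horizon.

### B.2 The false-vacuum region

Consider the maximal interval starting at $x_h$ on which $x\le X_1$, $\mathcal E\le\delta^3$, and $\sigma$, $N/N_-$, $\psi/\psi_0$ all lie in $[1/2,2]$. On it, $N$ is comparable to $x-x_h$. The monotonicity of $x^2\mathcal E$ and (B1) give

$$
v\le C\sqrt N\,\mathcal E/\delta\le C\delta^2\sqrt N.\tag{B3}
$$

Also $\varepsilon^{-2}e^{-\psi^2/\varepsilon^2}\le C\delta^4$. The scalar equation is therefore

$$
(\sigma x^2N\psi')'=\sigma\psi\,\big(k/2+O(\delta^2)\big),
$$

which implies $|\psi'|\le C$. Hence $T+W\le C\delta^2N$, $\rho=1+O(\delta^2)$ and $p=-1+O(\delta^2)$. By (3), both $\sigma$ and $N/N_-$ equal $1+O(\delta^2)$.

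Subtracting the integrated equations for $\psi$ and $\psi_0$ gives

$$
|\psi'-\psi_0'|(x)\le C\sup_{[x_h,x]}|\psi-\psi_0|+C\delta^2.
$$

Gronwall's inequality yields $\psi=\psi_0+O(\delta^2)$. The interval can thus end only where $x=X_1$ or $\mathcal E=\delta^3$.

To locate its end, put $y=v/\mathcal E\ge0$. By (2),

$$
\dot y=1-2\psi^2y^2+(2-\chi)hy,\qquad \dot{\mathcal E}/\mathcal E=2\psi^2y-2h.\tag{B4}
$$

The quantity $N\chi=xN_-'/2+O(\delta^2)$ is positive near $x_h$. Hence $(2-\chi)h\le C\delta$ on the whole interval. Since $y\to0$ at the horizon by (B3), we get $y\le C$.

Fix $d>0$. For $x\ge x_h+d$, the function $w=\sqrt2\psi y-1\ge-1$ satisfies

$$
\dot w=-\sqrt2\psi(2+w)w+O(\delta),
$$

with a constant that depends on $d$. An $x$-interval of length $d$ has $s$-length at least $d/\delta$. Hence $w\to0$ uniformly for $x\ge x_h+2d$.

We now integrate the second equation of (B4). Since $y$ is bounded and $N_-^{-1/2}$ is integrable, (B2) gives, uniformly on the interval,

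$$
\delta\ln\mathcal E(x)=\sqrt2\int_X^x\frac{\psi_0\,dx}{\sqrt{N_-}}+o(1).
$$

As $\delta\ln\delta^3\to0$, the field $\mathcal E$ reaches $\delta^3$ at a point $s=s_{\rm in}$ where

$$
x\to X,\quad m\to m_0+X^3/3,\quad \psi\to b,\quad \dot\psi=O(\delta),\quad \sqrt2\,by\to1.
$$

### B.3 Entering the wall

Put $\mathcal E_0=b^2u_z(z_0)$, with $z_0$ so negative that $\mathcal E_0\le1$. We continue the solution as long as

$$
\mathcal E\le\mathcal E_0,\quad |\psi/b-1|\le\tfrac1{10},\quad |\dot\psi|\le1,\quad |\sqrt2\,by-1|\le\tfrac12,\quad s-s_{\rm in}\le\delta^{-1/2}.
$$

In this range $x$, $m$ and $\sigma$ change by $o(1)$, $\chi$ is bounded, and $h=O(\delta)$.

By (B4), $\dot y$ points into the allowed interval at both of its ends. Also $c\le\dot{\mathcal E}/\mathcal E\le C$, so $s-s_{\rm in}\le C\ln(1/\delta)$. Integrating $|\ddot\psi|\le C(\delta+\mathcal E^2)$ twice gives

$$
|\dot\psi|+|\psi-b|\le C\mathcal E^2+o(1),
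$$

with $C$ independent of $z_0$. We fix $z_0<z_1$ so negative that this strictly improves the assumed bounds on $\psi$ and $\dot\psi$.

Then $\mathcal E$ reaches $\mathcal E_0$, and does so transversally. We label that point $s=z_0/b$. This fixes the origin of $s$ continuously on $\Pi$, and $s_{\rm in}\to-\infty$ because $\dot{\mathcal E}/\mathcal E\le C$.

By the Arzelà–Ascoli theorem, subsequences of $(\psi,\dot\psi,v,\mathcal E)$ converge locally uniformly on $(-\infty,z_0/b]$. Each limit solves the rescaled system (7), has $v>0$, and tends exponentially to $(b,0,0,0)$ at $-\infty$. The value $\mathcal E_0$ fixes the translation. The limit is therefore $\psi=bf(bs)$, $v=bu(bs)$.

### B.4 The reflections

Consider a bounded $s$-interval starting at $z_0/b$ on which $\psi,\dot\psi,v,\mathcal E$ are uniformly bounded. By (3) and (4), the quantities $x,m,\sigma,p$ change there by $O(\delta)$. Initially $p\to-1$, by (8). Hence

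$$
\dot\psi^2+v^2\psi^2+e^{-\psi^2/\varepsilon^2}=\tfrac12\mathcal E^2+o(1).\tag{B5}
$$

This bounds $\dot\psi$ in terms of $\mathcal E$, so $(\psi,v,\mathcal E)$ is uniformly Lipschitz while it is bounded. The solution and (B5) consequently extend a fixed distance beyond any point up to which convergence is known. Where a limit of $\psi$ is positive, the potential term in (2) tends to zero. There the convergence is in $C^1$, and the limit solves the rescaled system (7).

Suppose that convergence to $(b|f|,bu,b^2u_z)$ holds up to $s_j=z_j/b$, with $j<n$. Put $\Theta_j=b^4P_j\in(0,1)$. In a small fixed neighbourhood of $s_j$, (B5) gives

$$
\tfrac34\Theta_j\le\dot\psi^2+e^{-\psi^2/\varepsilon^2}\le\tfrac12(1+\Theta_j)<1.
$$

The upper bound shows that $\psi\ge c\varepsilon$ there. Wherever $\dot\psi^2\le\Theta_j/2$, the lower bound gives $e^{-\psi^2/\varepsilon^2}\ge\Theta_j/4$, and then (2) gives $\ddot\psi\ge c/\varepsilon$. Thus $\dot\psi$ crosses the band $\dot\psi^2\le\Theta_j/2$ at most once, upwards, within a distance $O(\varepsilon)$.

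Any uniform limit of $\psi$ therefore has slope at most $-\sqrt{\Theta_j/2}$ before some point and at least $\sqrt{\Theta_j/2}$ after it. The limit is non-negative and vanishes at $s_j$, so this point is $s_j$. To its right the limit is positive and solves the rescaled system (7). By (B5), its initial slope is $\sqrt{\Theta_j}$. Uniqueness and the symmetry $f\to-f$ identify it with $b|f(bs)|$.

Induction on $j$ proves (a). It also shows that $\psi$ stays positive through the first $n-1$ reflections.

### B.5 The exterior region

Near $s_n=z_n/b$ we have $\Theta\ge1/2>1/e$. Equation (B5) therefore keeps $\dot\psi\le-c$ as long as $\psi\ge\varepsilon$. Hence $\psi$ reaches $\varepsilon$ at a point $s_\varepsilon=s_n+o(1)$, where $\mathcal E^2/2=\Theta+o(1)$.

Let $[s_\varepsilon,s_+)$ be the maximal interval on which the solution exists and $\psi>0>\dot\psi$. We claim that on this interval

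$$
N\ge N_{\min}/2,\qquad |(2+\chi)h|\le1,\qquad \varepsilon v\le1/10.\tag{B6}
$$

These inequalities are strict at $s_\varepsilon$. While they hold,

$$
\Lambda\ge\left(e^{-1}-10^{-2}\right)\varepsilon^{-2}\ge\frac1{3\varepsilon^2}.
$$

The function $Z=\psi-\varepsilon\dot\psi$ then satisfies

$$
\dot Z=[1+\varepsilon(2+\chi)h]\dot\psi-\varepsilon\Lambda\psi\le-\frac{Z}{3\varepsilon}.
$$

Consequently

$$
\psi+\varepsilon|\dot\psi|\le C\varepsilon\,e^{-(s-s_\varepsilon)/(3\varepsilon)}.\tag{B7}
$$

Each of $T$, $W$, $A$, $U$ and $\psi^2v/\varepsilon$ is thus at most $Ce^{-2(s-s_\varepsilon)/(3\varepsilon)}$, while $x\le C(1+s-s_\varepsilon)$. Integration shows that $x^2\mathcal E$ changes by $O(\varepsilon^2)$. The change in $\ln\sigma$ and the scalar contribution to the change in $m$ are $O(\varepsilon\delta)$. The electromagnetic contribution to $m'$ is $(\Theta X^4+o(1))/x^2$. Uniformly on the interval, we obtain

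$$
x^2\mathcal E=\sqrt{2\Theta}\,X^2+o(1),\qquad \sigma=1+o(1),\qquad x(N-N_\Theta)=o(1).\tag{B8}
$$

It follows that $N\ge N_{\min}-o(1)$. By (3), $\chi$ is bounded, so $(2+\chi)h=O(\delta)$. Finally $(av)'\le C/(\delta x^2)$, which gives $\varepsilon v=O(\varepsilon/\delta)=o(1)$. All three bounds in (B6) are strictly improved, and the claim follows.

### B.6 Shooting

If $s_+<\infty$, these estimates show that the solution is regular at $s_+$. The functions $\psi$ and $\dot\psi$ cannot both vanish there, since $\psi\not\equiv0$. So $\Pi$ splits into three disjoint sets:

- $\Pi_-$, where $\dot\psi(s_+)=0<\psi(s_+)$, and hence $\ddot\psi(s_+)=\Lambda\psi>0$;
- $\Pi_+$, where $\psi(s_+)=0>\dot\psi(s_+)$;
- $\Pi_0$, where $s_+=\infty$.

A finite $s_+$ is the first zero of $\psi\dot\psi$ after a fixed value of $z$ slightly below $z_n$. This zero is transversal in both cases, so $\Pi_-$ and $\Pi_+$ are open in $\Pi$.

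Evaluating (B5) at $\hat s=\min(s_+,s_\varepsilon+\sqrt\varepsilon)$ gives

$$
\dot\psi^2+e^{-\psi^2/\varepsilon^2}=\Theta+o(1).
$$

If $\hat s<s_+$, the left-hand side is $1+o(1)$ by (B7). If $\hat s=s_+$, it is less than $1$ on $\Pi_-$ and greater than $1$ on $\Pi_+$. At small couplings, the side $b=b_-$ therefore lies in $\Pi_-$ and the side $b=b_+$ lies in $\Pi_+$. Moreover $\Theta\to1$ uniformly on $\Pi_0$.

On $\Pi_0$ we have $\dot x\ge c\delta$ beyond the wall, so the solution extends to $x=\infty$. The scalar field is positive and decays exponentially. By the estimates of B.5, the quantities $m$, $\sigma$, $av$ and $x^2\mathcal E$ have finite limits. Dividing $\sigma$ and $V$ by $\sigma(\infty)=1+o(1)$ is a symmetry of (1) and gives a black hole. The estimates of B.1–B.5, with $\Theta\to1$, prove (b).

Finally, consider the continuous function

$$
\operatorname{dist}(\,\cdot\,,\Pi\setminus\Pi_+)-\operatorname{dist}(\,\cdot\,,\Pi\setminus\Pi_-).
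$$

It is negative for $b=b_-$, positive for $b=b_+$, and zero exactly on $\Pi_0$. The function $F$ has opposite signs on the other two sides of $\Pi$. By the Poincaré–Miranda theorem [20], two continuous functions on a rectangle with these sign properties have a common zero. This proves (c). ∎

## References

[1] M. Chivers, B. Hartmann, K. Horton and Y. Brihaye, *Circular orbits and particle collisions close to charged black holes surrounded by scalar clouds*, arXiv:2607.10325.

[2] J. D. Bekenstein, Phys. Rev. D **51** (1995) R6608; C. Herdeiro and E. Radu, Int. J. Mod. Phys. D **24** (2015) 1542014.

[3] J. P. Hong, M. Suzuki and M. Yamada, Phys. Rev. Lett. **125** (2020) 111104; C. Herdeiro and E. Radu, Eur. Phys. J. C **80** (2020) 390.

[4] C. Herdeiro, E. Radu and Y. Shnir, Phys. Lett. B **856** (2024) 138912.

[5] Y. Brihaye and B. Hartmann, Class. Quant. Grav. **38** (2021) 06LT01; Y. Brihaye, B. Hartmann and K. Horton, arXiv:2504.01255.

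[6] Y. Brihaye and B. Hartmann, Class. Quant. Grav. **39** (2022) 015010.

[7] M. Chivers, B. Hartmann, K. Horton and Y. Brihaye, arXiv:2609.31348.

[8] L. G. Collodel, B. Kleihaus and J. Kunz, Phys. Rev. Lett. **120** (2018) 201103.

[9] S.-W. Wei, Y.-P. Zhang, Y.-X. Liu and R. B. Mann, Phys. Rev. Res. **5** (2023) 043050.

[10] Y. Song, arXiv:2607.20850.

[11] M. A. S. Afshar, J. Sadeghi and H. Jafari, arXiv:2611.38071.

[12] G. Guo, Y. Lu, P. Wang, H. Wu and H. Yang, Phys. Rev. D **107** (2023) 124037.

[13] H. Andréasson, arXiv:2102.08170.

[14] M. Bañados, J. Silk and S. M. West, Phys. Rev. Lett. **103** (2009) 111102; O. B. Zaslavskii, arXiv:1007.4598 and arXiv:2007.09413.

[15] M. Patil, P. S. Joshi, M. Kimura and K. Nakao, arXiv:1108.0288; O. B. Zaslavskii, arXiv:1305.6136.

[16] J. P. S. Lemos and V. T. Zanchin, arXiv:1104.4790.

[17] K. Lee, J. A. Stein-Schabes, R. Watkins and L. M. Widrow, Phys. Rev. D **39** (1989) 1665; for flat potentials see J. Heeck and Y. Zhi, arXiv:2604.07454.

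[18] S. Coleman, Phys. Rev. D **15** (1977) 2929.

[19] P. Breitenlohner, P. Forgács and D. Maison, Commun. Math. Phys. **163** (1994) 141.

[20] C. Miranda, Boll. Un. Mat. Ital. (2) **3** (1940) 5.
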